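\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\Td}{\mathcal{T}}
\newcommand{\Gd}{\mathcal{G}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
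\allowdisplaybreaks

\begin{document}
\parindent=0pt
\parskip=3pt

\title{Exterior energy of linear waves in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the energy that a linear wave radiates outside the domain of influence of a compact convex set, in every dimension $d\ge2$ and with no symmetry assumption. For balls in odd dimension, an identity of C\^ote and Laurent relates this energy to the distance to the non radiative solutions. We show that the identity holds in all cases, once the data are transformed by an explicit operator built from the dilations. We also prove that the non radiative solutions are exactly the limits of solutions which are polynomial in time in the exterior region. In even dimension, where the usual channel of energy estimate fails, we obtain a two-sided substitute valid for all data, and we determine the weighted energies that the exterior energy controls modulo resonances.
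\end{abstract}

\subjclass[2010]{35L05, 35B40}
\keywords{linear wave equation, exterior energy, channel of energy, non radiative solution, Mellin transform}
\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{An exterior energy identity in every dimension}

Let $d\ge2$. This paper is about the complex valued, finite energy solutions of
\begin{equation}\label{eq:lw}
\begin{cases}
\partial_{tt}u-\Delta u=0,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in\Hs:=\dot H^1\times L^2(\R^d).
\end{cases}
\end{equation}
We identify a solution with its data and write $\|u\|^2=\|\nabla u_0\|_{L^2}^2+\|u_1\|_{L^2}^2$. When $d=2$, the space $\dot H^1$ is taken modulo constants. Our aim is to find out exactly how much of $u$ is seen by the energy that stays outside a light cone.

\begin{definition}
Let $K\subset\R^d$ be non empty, compact and convex, with support function $h(\xi)=\max_{x\in K}x\cdot\xi$. We set
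\[
E_K(u):=\frac12\sum_\pm\lim_{t\to\pm\infty}\int_{\dist(x,K)>|t|}|\nabla_{t,x}u(t,x)|^2\,dx .
\]
The \emph{non radiative} solutions form the closed subspace $P(K):=\{u\in\Hs : E_K(u)=0\}$, and $\pi_K$ is the orthogonal projection onto it. When $K$ is the ball $\{|x|\le R\}$ with $R\ge0$, we write $E_R$, $P(R)$ and $\pi_R$.
\end{definition}

The letter $K$ always denotes such a set. Convexity is no restriction, since for any compact set the limits exist and depend only on $h$ (Lemma \ref{lem:EK}).

C\^ote and Laurent \cite[Theorem 1.7]{CL} proved that
\begin{equation}\label{eq:CL}
\|u\|^2=2E_R(u)+\|\pi_Ru\|^2\qquad\text{if $d$ is odd},
\end{equation}
and they described $P(R)$. The identity was also obtained by Li, Shen and Wei \cite{LSW}. The case $R=0$ is due to Duyckaerts, Kenig and Merle \cite{DKM}, and the radial case to Kenig, Lawrie, Liu and Schlag \cite{KLLS}. In even dimension, C\^ote, Kenig and Schlag \cite{CKS} showed that even the inequality $\|u\|^2\le CE_0(u)$ is false.

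Some notation is needed to state the correct form of \eqref{eq:CL}. The dilations
\[
u_\lambda(t,x):=\lambda^{\frac d2-1}u(\lambda t,\lambda x),\qquad\lambda>0,
\]
are unitary on $\Hs$. Their generator $\Lambda=t\partial_t+x\cdot\nabla+\frac d2-1$ is skew-adjoint, with domain $D(\Lambda)$. If $d$ is even, $u_\lambda$ also makes sense for $\lambda<0$, and $\Hs$ is the orthogonal sum of the two spaces
\[
\Hs^\pm:=\{u\in\Hs : u(-t,-x)=\pm(-1)^{d/2}u(t,x)\}=\{u\in\Hs : u_{-1}=\mp u\}.
\]
Consider the functions
\begin{equation}\label{def:a}
a_+(\zeta):=\frac{\Gamma(\frac\zeta2+\frac14)\Gamma(\frac\zeta2+\frac34)}{\Gamma(\frac\zeta2+\frac12)^2},\qquad
a_-(\zeta):=\frac{\Gamma(\frac\zeta2+\frac14)\Gamma(\frac\zeta2+\frac34)}{\Gamma(\frac\zeta2)\Gamma(\frac\zeta2+1)} .
\end{equation}
The duplication and reflection formulas give
\begin{equation}\label{eq:moda}
|a_\pm(i\eta)|^2=1\pm\frac1{\cosh\pi\eta},\qquad\eta\in\R .
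\end{equation}
We define a bounded operator $M$ on $\Hs$ by
\[
M:=\mathrm{Id}\ \text{ if $d$ is odd},\qquad M:=a_\pm(-\Lambda)\text{ on }\Hs^\pm\ \text{ if $d$ is even}.
\]
Finally, let $\varphi(\xi)=\frac12(h(\xi)-h(-\xi))$ and $M_K:=e^{-i\varphi(D)}Me^{i\varphi(D)}$. Thus $M_K=\mathrm{Id}$ in odd dimension, and $M_K=M$ whenever $K=-K$. In particular, the same operator serves for all radii $R$. Here is our first main result.

\begin{thm}[Exterior energy identity]\label{th:id}
Let $d\ge2$ and $u\in\Hs$.

1) For every $K$,
\begin{equation}\label{eq:id}
\|M_Ku\|^2=2E_K(u)+\|\pi_KM_Ku\|^2 .
\end{equation}

2) If $0\in K$, then
\begin{equation}\label{eq:var}
E_K(u)=\inf_{p\in P(K)}E_0(u-p).
\end{equation}
Here $E_0(u)=\frac12\|u\|^2$ if $d$ is odd, and
\begin{equation}\label{eq:E0}
E_0(u)=\frac1{4\pi}\int_0^\infty\|u-u_{-\lambda}\|^2\frac{d\lambda}{\sqrt\lambda\,(1+\lambda)}\qquad\text{if $d$ is even}.
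\end{equation}
\end{thm}

For a ball in odd dimension, both \eqref{eq:id} and \eqref{eq:var} reduce to \eqref{eq:CL}. In even dimension, exact formulas were known for $R=0$: see \cite{CKS} for radial data and \cite[Proposition 1.8]{CL} in general. Formula \eqref{eq:E0} is another form of these. To our knowledge, \eqref{eq:id} and \eqref{eq:var} are new in even dimension for every $R>0$, even for radial data.

\subsection{Non radiative solutions}

Let $\Pol(K)$ be the space of $u\in\Hs$ such that $\Delta^mu_0=\Delta^mu_1=0$ on $\R^d\setminus K$ for some $m\ge1$. By finite speed of propagation, these are the solutions that are polynomial in $t$ in the exterior region:
\[
u(t,x)=\sum_{i=0}^{m-1}\Big(\frac{t^{2i}}{(2i)!}\Delta^iu_0(x)+\frac{t^{2i+1}}{(2i+1)!}\Delta^iu_1(x)\Big)\qquad\text{for }\dist(x,K)>|t| .
\]
As in \cite{CL}, we fix an orthonormal basis $(Y_\ell)$ of spherical harmonics, denote by $l$ the degree of $Y_\ell$, and put $\alpha_k=-l-d+2k+2$ for $k\in\N=\{0,1,\dots\}$.

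\begin{thm}[Non radiative solutions]\label{th:nr}
Let $d\ge2$.

1) For every $K$, the space $P(K)$ is the closure of $\Pol(K)$ in $\Hs$.

2) Let $R>0$. Then $u\in P(R)$ if and only if, for every $\ell$ and on $\{r>R\}$, the coefficient of $Y_\ell$ in $u_0$ lies in $\Span(r^{\alpha_k} ; \alpha_k<1-\frac d2)$ and its coefficient in $u_1$ lies in $\Span(r^{\alpha_k} ; \alpha_k<-\frac d2)$.
\end{thm}

Part 2) is known. It is due to \cite{CL} in odd dimension. In even dimension it is due to \cite{LSW} for radial data and to Li, Shen, Wang and Wei \cite{LSWW} in general. We include it because it is used below and follows in a few lines from our approach. We are not aware of an earlier description of $P(K)$ when $K$ is not a ball. Note that $K$ may have empty interior.

\subsection{Even dimension}

On the space $\Hs^+$, the usual channel of energy estimate holds.

\begin{cor}\label{cor:good}
Assume that $d$ is even and $K=-K$. For all $u\in\Hs^+$,
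\[
\|(1-\pi_K)u\|^2\le2E_K(u)\le2\|(1-\pi_K)u\|^2 ,
\]
and both constants are optimal. On $\Hs^-$, the lower bound fails for every positive constant.
\end{cor}

For radial data and balls, the lower bound is due to \cite{CKS} when $R=0$ and to \cite{LSW} when $R>0$. It was obtained earlier in dimensions $4$ and $6$, with a smaller constant, by Duyckaerts, Kenig, Martel and Merle \cite{DKMM}.

The next result covers all data. It says that a wave radiates little if and only if it is the sum of a non radiative wave, a small wave, and an almost self-similar wave in $\Hs^-$.

\begin{thm}[Two-sided channel of energy estimate]\label{th:two}
Assume that $d$ is even and $0\in K$. For $u\in\Hs$, let
\[
Q_K(u):=\inf\Big\{\|u-p-v\|^2+\frac{\pi^2}2\|\Lambda v\|^2 \ :\ p\in P(K),\ v\in\Hs^-\cap D(\Lambda)\Big\}.
\]
Then $Q_K(u)\le2E_K(u)\le2Q_K(u)$.
\end{thm}

Exactly self-similar data just fail to have finite energy. We call \emph{resonances} the elements of the space $Z$ of pairs
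\[
z_0(x)=|x|^{1-\frac d2}\Phi_0\Big(\frac x{|x|}\Big)+c\log|x|,\qquad z_1(x)=|x|^{-\frac d2}\Phi_1\Big(\frac x{|x|}\Big),
\]
where $\Phi_j\in C^\infty(\Sp)$ satisfies $\Phi_j(-\omega)=(-1)^{d/2+j+1}\Phi_j(\omega)$, and $c=0$ unless $d=2$. They correspond to the exponents $\alpha_k=1-\frac d2$ and $\alpha_k=-\frac d2$ excluded in Theorem \ref{th:nr}. For a measurable $w:\R\to[0,1]$ and $\rho>0$, put
\[
\|u\|_{w,\rho}^2:=\int_{\R^d}w\Big(\log\frac{|x|}\rho\Big)\big(|\nabla u_0|^2+|u_1|^2\big)dx,\qquad
A(w):=\sup_{L>0}\ L\int_{|y|>L}w(y)\,dy .
\]

\begin{thm}[Optimal weights]\label{th:w}
Assume that $d$ is even, $0\in K$ and $\rho>0$.

1) For every $u\in\Hs$, there exist $p\in P(K)$ and $z\in Z$ such that, for all $w$ with $A(w)<\infty$,
\begin{equation}\label{eq:w}
\|u-p-z\|_{w,\rho}^2\le6\,(1+A(w))\,E_K(u).
\end{equation}

2) Conversely, let $K\subset\{|x|\le\rho\}$, and let $w$ vanish on $(-\infty,0)$ but not almost everywhere. If there is $C$ such that
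\begin{equation}\label{eq:wconv}
\forall u\in\Hs,\qquad\inf_{p\in P(K),\,z\in Z}\|u-p-z\|^2_{w,\rho}\le CE_K(u),
\end{equation}
then $A(w)<\infty$. If one imposes $z=0$, then \eqref{eq:wconv} is false for every $C$.
\end{thm}

Take for instance $w(y)=(1+y^2)^{-1}$, or $w=(2+|y_0|)^{-1}\mathbf 1_{[y_0,y_0+1]}$ with $y_0\in\R$. Then $\tilde u=u-p-z$ satisfies
\begin{equation}\label{eq:ex}
\int_{\R^d}\frac{|\nabla\tilde u_0|^2+|\tilde u_1|^2}{1+\log^2(|x|/\rho)}\,dx
+\sup_{r>0}\int_{r<|x|<2r}\frac{|\nabla\tilde u_0|^2+|\tilde u_1|^2}{1+|\log(r/\rho)|}\,dx\le CE_K(u),
\end{equation}
with an absolute constant $C$.

The role of the resonances and the need for a logarithmic loss were identified by Collot, Duyckaerts, Kenig and Merle \cite{CDKM}. For radial free waves with $d=6$ and $R=0$, they bound the supremum in \eqref{eq:ex} under one linear condition, with the logarithm squared \cite[Remarks 1.2 and 1.3]{CDKM}. Their main results, extended to higher even dimensions by Contreras Hip \cite{CH}, concern the radial equation linearized around solitons. We only treat the free equation. For it, Theorem \ref{th:w} removes the radial assumption, allows any $K$ containing the origin, and gives the exact condition on the weight.

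For compactly supported data, the resonances are not needed.

\begin{prop}\label{prop:cpt}
Assume that $d$ is even and $0<R<R'$. There is an absolute constant $C$ such that, for all $u\in P(R')$, and in particular for data supported in $\{|x|\le R'\}$,
\[
\|(1-\pi_R)u\|^2\le C\big(1+\log(R'/R)\big)^2E_R(u).
\]
The growth $\log^2(R'/R)$ is optimal as $R'/R\to\infty$.
\end{prop}

\subsection{Outline and organisation of the paper}

The exterior energy is expressed in \cite{CL} through an operator $\Td$, which is a derivative of the Radon transform. In even dimension this derivative has half-integer order and is not local. We use instead the fact that $\Td$ commutes with dilations. In logarithmic variables it becomes, on each spherical harmonic, a Fourier multiplier whose symbol is bounded and holomorphic in a half-plane.

This symbol is the product of a finite Blaschke product and an outer function. The zeros of the first factor give the non radiative solutions. The second factor is $1$, $a_+$ or $a_-$, and it depends on the harmonic only through its parity. This is why the estimates are uniform in the harmonic, and why we can treat sets $K$ without rotational symmetry.

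It is classical that the Radon transform acts on each harmonic as a Mellin convolution (see the formulas in \cite{Ludwig}). The kernel of the exterior Radon transform was computed by Perry \cite{Perry} and Quinto \cite{Quinto}. The idea of studying $P(R)$ through the semigroup of dilations comes from \cite{CL}, and the factorization is of the usual Wiener--Hopf type.

Section \ref{sec:T} establishes the factorization. In Section \ref{sec:id} we prove Theorem \ref{th:id} and Corollary \ref{cor:good}. Theorem \ref{th:nr} is proved in Section \ref{sec:nr}, where part 1) rests on a separate duality argument. Section \ref{sec:even} contains the remaining proofs. One integral is computed in Appendix \ref{app}.

\section{The operators $\Td$ and $\partial_s\Td$ in logarithmic variables}\label{sec:T}

\subsection{Radiation fields}

We use the convention $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)dx$. Let $\mu=\frac{d-1}2$ and $c_0=(2(2\pi)^{d-1})^{-1/2}$. Following \cite{CL}, define $\Td v$ on $\R\times\Sp$ by
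\begin{equation}\label{def:T}
\mathcal F_{s\to\nu}(\Td v)(\nu,\omega)=c_0(-i\nu)^\mu\hat v(\nu\omega),\qquad(\mp i\nu)^\mu:=|\nu|^\mu e^{\mp\frac{i\pi\mu}2\sgn\nu}.
\end{equation}
By Plancherel's theorem, $\Td$ is an isometry from $L^2(\R^d)$ into $L^2(\R\times\Sp)$, and $\partial_s\Td$ is one from $\dot H^1(\R^d)$. Put $G_\pm:=\partial_s\Td u_0\mp\Td u_1$. These are the radiation fields of Friedlander \cite{F}. We use the following result \cite[Theorem 1.1]{CL}: as $t\to+\infty$,
\begin{equation}\label{eq:rad}
\nabla_{t,x}u(t,x)-\frac1{\sqrt2|x|^\mu}G_+\Big(|x|-t,\frac x{|x|}\Big)\begin{pmatrix}-1\\x/|x|\end{pmatrix}\to0\quad\text{in }L^2(\R^d)^{1+d}.
\end{equation}
The same holds for the solution $u(-t)$ with $G_-$ in place of $G_+$. In particular $\|G_\pm\|_{L^2}=\|u\|$.

\begin{lem}\label{lem:EK}
With all norms taken on $\{(s,\omega) : s>h(\omega)\}$, we have
\[
E_K(u)=\tfrac12\big(\|G_+\|_{L^2}^2+\|G_-\|_{L^2}^2\big)=\|\partial_s\Td u_0\|_{L^2}^2+\|\Td u_1\|_{L^2}^2 .
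\]
\end{lem}

\begin{proof}
For fixed $(s,\omega)$, $\dist((t+s)\omega,K)-t\to s-h(\omega)$ as $t\to+\infty$. The first equality follows from \eqref{eq:rad} and dominated convergence. The second is the parallelogram law.
\end{proof}

Let $\Xs:=L^2(\R\times\Sp)^2$, with variables $(y,\omega)$, and define $\Gd:\Hs\to\Xs$ by
\[
(\Gd u)(y,\omega):=\sqrt2\,e^{y/2}(\partial_s\Td u_0,\Td u_1)(e^y,\omega).
\]
If $0\in K$, then $h\ge0$. With $\log0=-\infty$, we then set
\[
\Xs_K:=\{F\in\Xs : F(y,\omega)=0\text{ for a.e. }(y,\omega)\text{ with }y>\log h(\omega)\}.
\]
Lemma \ref{lem:EK} becomes
\begin{equation}\label{eq:dist}
2E_K(u)=\dist(\Gd u,\Xs_K)^2,\qquad P(K)=\Gd^{-1}(\Xs_K).
\end{equation}

\subsection{Factorization of $\Gd$}

For $f\in L^2(\R)$ and $\zeta\in i\R$, we write the Fourier transform as $\tilde f(\zeta)=\int f(y)e^{\zeta y}dy$. For a function $c$ bounded on $i\R$, the operator $c(-\partial_y)$ is the multiplication of $\tilde f$ by $c(\zeta)$. For $n>0$, let
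\[
f_n(y):=e^{ny}\exp(-e^{2y}/2),\qquad\text{so that}\qquad\tilde f_n(\zeta)=2^{\frac{n+\zeta}2-1}\Gamma\Big(\frac{n+\zeta}2\Big).
\]
Since $\tilde f_n$ has no zero, the translates of $f_n$ span a dense subspace of $L^2(\R)$.

We first put the data in logarithmic variables. Define $\Dd$ on each harmonic by
\[
\Dd\big(\phi(r)Y_\ell(\omega)\big):=\Big(\phi'(r)-\frac lr\phi(r)\Big)Y_\ell(\omega),
\]
and let $(Vu)(y,\omega):=e^{dy/2}(\Dd u_0,u_1)(e^y\omega)$.

\begin{lem}
The map $V:\Hs\to\Xs$ is unitary, and $(Vu_\lambda)(y,\omega)=(Vu)(y+\log\lambda,\omega)$ for $\lambda>0$.
\end{lem}

\begin{proof}
For $\phi\in C_c^\infty(0,\infty)$, an integration by parts gives
\[
\int_0^\infty\Big|\phi'-\frac lr\phi\Big|^2r^{d-1}dr=\int_0^\infty\Big(|\phi'|^2+\frac{l(l+d-2)}{r^2}|\phi|^2\Big)r^{d-1}dr=\|\phi Y_\ell\|_{\dot H^1}^2 .
\]
The functions $\phi Y_\ell$ span a dense subspace of $\dot H^1$, and different harmonics are orthogonal. So $V$ is an isometry. The scaling property is immediate. Finally, let $n=l+\frac d2$ and $v=r^le^{-r^2/2}Y_\ell$. Then
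\begin{equation}\label{eq:Vgauss}
V(v,0)=(-f_{n+1}Y_\ell,0),\qquad V(0,v)=(0,f_nY_\ell).
\end{equation}
The range of $V$ is closed and contains all translates of these functions, so $V$ is onto.
\end{proof}

If $d$ is even, let $\Xs^\pm:=V\Hs^\pm$. This is the set of $(F_0,F_1)\in\Xs$ such that $F_j(y,-\omega)=\pm(-1)^{d/2+j}F_j(y,\omega)$ for $j=0,1$. Let $\widetilde M:=VMV^{-1}$. It is the identity if $d$ is odd, and it equals $a_\pm(-\partial_y)$ on $\Xs^\pm$ if $d$ is even. For $n>0$, define
\[
B_n:=\{n-2k-2 ; k\in\N\}\cap(0,\infty),\qquad b_n(\zeta):=\prod_{\beta\in B_n}\frac{\zeta-\beta}{\zeta+\beta}.
\]
Let $B$ be the operator on $\Xs$ which acts on the coefficients of $Y_\ell$ by
\[
(F_0,F_1)\mapsto\big(b_{n+1}(-\partial_y)F_0,\ b_n(-\partial_y)F_1\big),\qquad n=l+\frac d2 .
\]
Since $|b_n|=1$ on $i\R$, the operator $B$ is unitary, and it commutes with $\widetilde M$. Hence $U:=BV$ is unitary from $\Hs$ onto $\Xs$.

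\begin{prop}\label{prop:fact}
We have $\Gd=\widetilde MU=UM$.
\end{prop}

\begin{proof}
\emph{Step 1: The symbol of $\Gd$.} Let $v=r^le^{-r^2/2}Y_\ell$ and $n=l+\frac d2$. Hecke's identity gives $\hat v=(2\pi)^{d/2}(-i)^lv$. Inserting this in \eqref{def:T}, we find $\sqrt2\,\Td v=\gamma_n(s)Y_\ell(\omega)$, where
\begin{equation}\label{def:gamma}
\gamma_n(s):=\sqrt{\frac2\pi}\int_0^\infty\nu^{n-\frac12}e^{-\nu^2/2}\cos\Big(\nu s-\frac{(2n-1)\pi}4\Big)d\nu .
\end{equation}
Note that $\gamma_n'=-\gamma_{n+1}$. With $g_n(y):=e^{y/2}\gamma_n(e^y)$, we therefore have
\[
\Gd(v,0)=(-g_{n+1}Y_\ell,0),\qquad\Gd(0,v)=(0,g_nY_\ell).
\]
We show in Appendix \ref{app} that $\tilde g_n=m_n\tilde f_n$, where
\begin{equation}\label{def:m}
m_n(\zeta):=\frac{\Gamma(\frac\zeta2+\frac14)\Gamma(\frac\zeta2+\frac34)}{\Gamma(\frac{\zeta+n}2)\Gamma(\frac{\zeta+2-n}2)} .
\end{equation}
This function is bounded on $i\R$ by Stirling's formula. By \eqref{def:T}, $\Gd$ turns dilations into translations in $y$, exactly as $V$ does. Now use \eqref{eq:Vgauss} and the density of the translates of $f_n$ and $f_{n+1}$. It follows that $\Gd V^{-1}$ acts on the coefficients of $Y_\ell$ by
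\[
(F_0,F_1)\mapsto\big(m_{n+1}(-\partial_y)F_0,\ m_n(-\partial_y)F_1\big).
\]

\emph{Step 2: Factorization of the symbol.} The functional equation of $\Gamma$ gives
\[
m_{n+2}(\zeta)=\frac{\zeta-n}{\zeta+n}\,m_n(\zeta).
\]
Hence $m_n=b_nm_{n_*}$, where $n_*\in(0,2]$ and $n_*\equiv n$ modulo $2$. By inspection,
\[
m_{1/2}=m_{3/2}=1,\qquad m_1=a_+,\qquad m_2=a_- .
\]
If $d$ is odd, then $n$ is a half-integer, so that $\Gd V^{-1}=B$. Let $d$ be even. Then $(0,F_1Y_\ell)$ belongs to $\Xs^+$ if $n$ is odd, and to $\Xs^-$ if $n$ is even. The same rule holds for $(F_0Y_\ell,0)$ with $n+1$ in place of $n$. Therefore $\Gd V^{-1}=\widetilde MB=B\widetilde M$.
\end{proof}

\subsection{Support properties}

Call a function $c$ \emph{causal} if it is bounded and continuous on $\{\Re\zeta\ge0\}$ and holomorphic inside. By the Paley--Wiener theorem, $c(-\partial_y)$ then preserves the functions of $L^2(\R)$ that vanish on a given half-line $(y_0,\infty)$. Applying this for each $\omega$, we see that $c(-\partial_y)$ preserves $\Xs_K$.

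The functions $a_\pm$ are holomorphic near $\{\Re\zeta\ge0\}$ and tend to $1$ at infinity in this set, by Stirling's formula. They have no zero there, except for a simple zero of $a_-$ at the origin. Hence, for $\delta>0$, the functions
\begin{equation}\label{eq:causal}
a_\pm(\zeta),\qquad\frac\zeta{\zeta+\delta},\qquad\frac\zeta{(\zeta+\delta)a_\pm(\zeta)}
\end{equation}
are causal. Let $N_\delta$ be the multiplier with the second symbol. Let $C_\delta$ be the multiplier with the third symbol on $\Xs^\pm$ if $d$ is even, and $C_\delta=N_\delta$ if $d$ is odd. Then
\begin{equation}\label{eq:N}
N_\delta=\widetilde MC_\delta=C_\delta\widetilde M,\qquad\text{and}\quad N_\delta F\to F\text{ in }\Xs\text{ as }\delta\to0 .
\end{equation}

\begin{lem}\label{lem:supp}
1) If $0\in K$, then $\Gd P(K)$ is a dense subspace of $\Xs_K$.

2) If $K=-K$, then $UP(K)=\Xs_K$.
\end{lem}

\begin{proof}
1) By \eqref{eq:dist} and Proposition \ref{prop:fact}, $\Gd P(K)=\Xs_K\cap\Ran\widetilde M$. If $F\in\Xs_K$, then $N_\delta F$ belongs to this intersection and tends to $F$.

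2) Here $h$ is even. So, in even dimension, the projections onto $\Xs^\pm$ preserve $\Xs_K$. Thus $\widetilde M$ and $C_\delta$ preserve $\Xs_K$ in every dimension. If $\widetilde MF\in\Xs_K$, then $F=\lim_{\delta\to0}C_\delta\widetilde MF\in\Xs_K$. Hence $\widetilde MUu\in\Xs_K$ if and only if $Uu\in\Xs_K$, and we conclude by \eqref{eq:dist}.
\end{proof}

\section{Proof of Theorem \ref{th:id} and consequences}\label{sec:id}

\begin{proof}[Proof of Theorem \ref{th:id}]
\emph{Step 1: The identity for symmetric sets.} Assume $K=-K$, so that $0\in K$. By \eqref{eq:dist}, Proposition \ref{prop:fact} and Lemma \ref{lem:supp},
\[
2E_K(u)=\dist\big(UMu,UP(K)\big)^2=\|(1-\pi_K)Mu\|^2 .
\]
This is \eqref{eq:id}.

\emph{Step 2: The identity for general sets.} The set $K^*=\frac12(K-K)$ is symmetric, and its support function is $h-\varphi$. The operator $S=e^{i\varphi(D)}$ is unitary on $\Hs$. Since $\varphi(\nu\omega)=\nu\varphi(\omega)$ for all real $\nu$, \eqref{def:T} gives
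\[
\Td(Sv)(s,\omega)=\Td v(s+\varphi(\omega),\omega).
\]
By Lemma \ref{lem:EK}, $E_K(u)=E_{K^*}(Su)$, and so $\pi_K=S^{-1}\pi_{K^*}S$. Step 1 now yields
\[
2E_K(u)=\|(1-\pi_{K^*})MSu\|^2=\|(1-\pi_K)M_Ku\|^2 .
\]

\emph{Step 3: The variational formula.} Since $\Xs_{\{0\}}=\{0\}$, we have
\begin{equation}\label{eq:E0M}
2E_0(u)=\|\Gd u\|^2=\|Mu\|^2 .
\end{equation}
If $0\in K$, then \eqref{eq:dist} and Lemma \ref{lem:supp} give
\[
2E_K(u)=\inf_{p\in P(K)}\|\Gd u-\Gd p\|^2=\inf_{p\in P(K)}2E_0(u-p).
\]

It remains to prove \eqref{eq:E0}. Both sides split along $\Hs^+\oplus\Hs^-$, so we may take $u\in\Hs^\pm$. Then $\frac12\|u-u_{-\lambda}\|^2=\|u\|^2\pm\Re\langle u_\lambda,u\rangle$. We integrate this using the spectral theorem for $\Lambda$ and Euler's integral
\[
\int_0^\infty\frac{\lambda^{i\eta}\,d\lambda}{\pi\sqrt\lambda\,(1+\lambda)}=\frac1{\cosh\pi\eta}.
\]
By \eqref{eq:moda}, the result is $\|Mu\|^2$, and \eqref{eq:E0} follows from \eqref{eq:E0M}.
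\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:good}]
By \eqref{eq:var} and \eqref{eq:E0M}, $2E_K(u)=\inf_{p\in P(K)}\|M(u-p)\|^2$. Taking $p=\pi_Ku$ gives the upper bound, because $\|M\|^2\le2$. For the lower bound, let $p^+$ be the component of $p$ in $\Hs^+$. It belongs to $P(K)$, since $K=-K$. For $u\in\Hs^+$, \eqref{eq:moda} gives
\[
\|M(u-p)\|\ge\|M(u-p^+)\|\ge\|u-p^+\|\ge\|(1-\pi_K)u\| .
\]

As $\lambda\to0$, the functions $Uu_\lambda$ and $\Gd u_\lambda$ are translated towards $y=+\infty$. Therefore $\|(1-\pi_K)u_\lambda\|\to\|u\|$ and $2E_K(u_\lambda)\to\|Mu\|^2$. By \eqref{eq:moda}, the ratio $\|Mu\|^2/\|u\|^2$ has infimum $1$ and supremum $2$ on $\Hs^+$, and it has infimum $0$ on $\Hs^-$. This proves the last two assertions.
\end{proof}

\section{The non radiative solutions}\label{sec:nr}

We begin with balls.

\begin{proof}[Proof of Theorem \ref{th:nr}, part 2)]
Let $f\in L^2(\R)$ and $g=b_n(-\partial_y)f$. In the sense of distributions,
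\[
\prod_{\beta\in B_n}(\partial_y+\beta)f=\prod_{\beta\in B_n}(\partial_y-\beta)g .
\]
No non zero combination of the $e^{\beta y}$ is square integrable near $+\infty$. So $g$ vanishes on $(\log R,\infty)$ if and only if $f$ coincides there with a combination of the $e^{-\beta y}$, $\beta\in B_n$.

By Lemma \ref{lem:supp}, $u\in P(R)$ if and only if $BVu$ vanishes for $y>\log R$. For the coefficient of $Y_\ell$ in $u_1$, this gives the powers $r^{-d/2-\beta}$ with $\beta\in B_n$. These are the $r^{\alpha_k}$ with $\alpha_k<-\frac d2$.

For the coefficient $\phi$ of $Y_\ell$ in $u_0$, the condition is $\phi'-\frac lr\phi\in\Span(r^{-d/2-\beta} ; \beta\in B_{n+1})$ on $\{r>R\}$. Equivalently, $\phi$ is a combination of $r^l$ and of the $r^{1-d/2-\beta}$. The latter are the $r^{\alpha_k}$ with $\alpha_k<1-\frac d2$. The term $r^l$ is excluded by $u_0\in\dot H^1$, except for the irrelevant constant when $d=2$.
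\end{proof}

For a general set $K$ we work direction by direction. Let $j=\lfloor\mu\rfloor$ and $X=L^2(\R,|\nu|^{2\mu}d\nu)$. For an interval $I=[a,b]$, let $X_I$ be the set of $\psi\in X$ such that
\[
\operatorname{supp}\mathcal F^{-1}\big[(-i\nu)^\mu\psi\big]\subset(-\infty,b],\qquad
\operatorname{supp}\mathcal F^{-1}\big[(i\nu)^\mu\psi\big]\subset[a,+\infty).
\]

\begin{lem}\label{lem:1d}
Every $\psi\in X_I$ is a limit in $X$ of functions $\nu^{-j}\hat\chi(\nu)$ with $\chi\in C_c^\infty((a,b))$. In particular $X_I=\{0\}$ if $a=b$.
\end{lem}

\begin{proof}
If $\mu=j$, then $\nu^j\psi$ is the Fourier transform of an $L^2$ function supported in $I$, and the claim is clear.

Let $\mu=j+\frac12$. The function $(\mp i\nu)^{1/2}/(1\mp i\nu)$ is bounded and holomorphic in $\{\pm\Im\nu>0\}$, and $1\mp i\nu$ is the symbol of a differential operator. By the Paley--Wiener theorem, the multiplier $(-i\nu)^{1/2}$ thus preserves support in $(-\infty,b]$, and $(i\nu)^{1/2}$ preserves support in $[a,+\infty)$.

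Up to constant factors, $\nu^{j+1}\psi$ equals both $(-i\nu)^{1/2}(-i\nu)^\mu\psi$ and $(i\nu)^{1/2}(i\nu)^\mu\psi$. It is therefore the Fourier transform of a distribution $\theta$ supported in $I$. The function $\hat\theta$ is entire and $|\nu|^{-1/2}\hat\theta\in L^2$, so $\hat\theta(0)=0$. Hence $\theta$ has a primitive supported in $I$. In other words, $\nu^j\psi=\hat\phi$ with $\phi$ supported in $I$.

Since $\hat\phi$ is bounded near $0$ and $|\nu|^{1/2}\hat\phi\in L^2$, we have $\phi\in H^{1/2}(\R)$. Contracting $\phi$ towards the midpoint of $I$ and mollifying, we approximate it in $H^{1/2}$ by elements of $C_c^\infty((a,b))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nr}, part 1)]
\emph{Step 1: $\Pol(K)\subset P(K)$.} Let $u\in\Pol(K)$ and $\e>0$. In the region $\{\dist(x,K)>|t|\}$, $u$ is a polynomial in $t$ of degree less than $2m$. So the finite energy solution
\[
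\sum_{i=0}^{2m}(-1)^i\binom{2m}iu(t+i\e,x)
\]
vanishes where $\dist(x,K)>|t|+2m\e$. Apply Lemma \ref{lem:EK} to this solution and to the $2m\e$-neighbourhood of $K$. We get
\[
\sum_{i=0}^{2m}(-1)^i\binom{2m}iG_\pm(s\mp i\e,\omega)=0\qquad\text{for a.e. }(s,\omega)\text{ with }s>h(\omega)+2m\e .
\]
For almost every such $(s,\omega)$, the sequence $(G_\pm(s+i\e,\omega))_{i\ge0}$ is then both polynomial in $i$ and square summable. It must vanish. Letting $\e\to0$, we obtain $E_K(u)=0$.

\emph{Step 2: Reduction to one dimension.} For $u\in\Hs$, let $\psi_u(\nu,\omega):=i\nu\hat u_0(\nu\omega)-\hat u_1(\nu\omega)$. By \eqref{def:T}, the Fourier transforms in $s$ of $G_+(s,\omega)$ and $G_-(-s,-\omega)$ are $c_0(-i\nu)^\mu\psi_u$ and $-c_0(i\nu)^\mu\psi_u$. Hence
\begin{equation}\label{eq:psi}
\|u\|^2=\frac{c_0^2}{2\pi}\int_{\Sp}\|\psi_u(\cdot,\omega)\|_X^2\,d\omega .
\end{equation}
Moreover, $u\in P(K)$ if and only if $\psi_u(\cdot,\omega)\in X_{I(\omega)}$ for almost every $\omega$, where $I(\omega)=[-h(-\omega),h(\omega)]$. If $K$ is a point, Lemma \ref{lem:1d} gives $P(K)=\{0\}$ and we are done. We now assume that it is not.

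\emph{Step 3: A family of elements of $\Pol(K)$.} Take two distinct points $x$ and $x+e$ of $K$, and $\chi\in C_c^\infty((0,1))$. The measure $\sigma=\int_0^1\chi(\tau)\delta_{x+\tau e}\,d\tau$ is supported in $K$, and $\hat\sigma(\xi)=e^{-ix\cdot\xi}\hat\chi(e\cdot\xi)$. Let $q$ be a homogeneous polynomial of degree $m-1\ge0$, and let $Q(\xi)=(e\cdot\xi)q(\xi)$. Define $v$ by
\[
(\hat v_0,\hat v_1)=
\begin{cases}
\big(0,\,-|\xi|^{-2k}Q\hat\sigma\big)&\text{if }m+j=2k,\\
\big(-i|\xi|^{-2k}Q\hat\sigma,\,0\big)&\text{if }m+j=2k-1 .
\end{cases}
\]
In both cases,
\[
\psi_v(\nu,\omega)=q(\omega)\,(e\cdot\omega)\,\nu^{-j}\hat\sigma(\nu\omega).
\]
We have $\|\nu^{-j}\hat\sigma(\nu\omega)\|_X^2=C|e\cdot\omega|^{-1-2(\mu-j)}$ and $2(\mu-j)\le1$. So $\psi_v(\cdot,\omega)$ is bounded in $X$ uniformly in $\omega$, and $v\in\Hs$. The distributions $\Delta^kv_0$ and $\Delta^kv_1$ are constant multiples of $Q(D)\sigma$. Thus $v\in\Pol(K)$.

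\emph{Step 4: Conclusion.} Let $u\in P(K)$ be orthogonal to $\Pol(K)$. We must show that $u=0$. By \eqref{eq:psi} and Step 3, the integrable function
\[
\omega\mapsto(e\cdot\omega)\,\big\langle\psi_u(\cdot,\omega),\,\nu^{-j}\hat\sigma(\nu\omega)\big\rangle_X
\]
is orthogonal to all polynomials. Hence it vanishes almost everywhere.

Let $x$ and $x+e$ range over a countable dense subset of $K$, and let $\chi$ range over a countable subset of $C_c^\infty((0,1))$ which is dense for the $H^1$ norm. Outside a null set of directions $\omega$, we have $e\cdot\omega\ne0$ and the above scalar product vanishes for all these choices. Fix such an $\omega$. The function $\nu\mapsto\hat\sigma(\nu\omega)$ is the Fourier transform of
\[
s\mapsto\frac1{|e\cdot\omega|}\,\chi\Big(\frac{s-x\cdot\omega}{e\cdot\omega}\Big).
\]
Every compact subset of the interior of $I(\omega)$ lies strictly between $x\cdot\omega$ and $(x+e)\cdot\omega$ for one of our pairs. Therefore $\psi_u(\cdot,\omega)$ is orthogonal in $X$ to $\nu^{-j}\hat\chi_1$, for every test function $\chi_1$ supported in the interior of $I(\omega)$. Since $\psi_u(\cdot,\omega)\in X_{I(\omega)}$ for almost every $\omega$, Lemma \ref{lem:1d} gives $\psi_u=0$. So $u=0$.
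\end{proof}

\section{Channels of energy in even dimension}\label{sec:even}

In this section, $d$ is even.

\begin{proof}[Proof of Theorem \ref{th:two}]
Let $Q_0(u)$ be the infimum defining $Q_K(u)$ when $p=0$ is imposed. Then $Q_K(u)=\inf_{p\in P(K)}Q_0(u-p)$. In view of \eqref{eq:var} and \eqref{eq:E0M}, it suffices to prove that
\[
Q_0(u)\le\|Mu\|^2\le2Q_0(u).
\]
We apply $V$, take the Fourier transform in $y$, and minimize at each frequency $\zeta=i\eta$. With $\kappa=\pi^2\eta^2/2$, the quadratic form $Q_0$ has symbol $1$ on $\Hs^+$ and $\kappa/(1+\kappa)$ on $\Hs^-$. The inequalities $\cosh\pi\eta\ge1+\kappa$ and $1/\cosh\pi\eta\ge1-\kappa$ give
\[
1\le1+\frac1{\cosh\pi\eta}\le2,\qquad
\frac\kappa{1+\kappa}\le1-\frac1{\cosh\pi\eta}\le\min(1,\kappa)\le\frac{2\kappa}{1+\kappa}.
\]
We conclude by \eqref{eq:moda}.
\end{proof}

The following test data will be used for the optimality statements. Fix $\ell$ such that $n=l+\frac d2$ is even. For a compactly supported $f\in H^1(\R)$, let
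\[
u^f:=\big(0,\ r^{-d/2}f(\log r)Y_\ell(\omega)\big)\in\Hs^-\cap D(\Lambda).
\]
Taking $p=0$ and $v=u^f$ in Theorem \ref{th:two}, we get, whenever $0\in K$,
\begin{equation}\label{eq:test}
E_K(u^f)\le\frac{\pi^2}2\|f'\|_{L^2}^2 .
\end{equation}
Let $\mathcal V_0=\Span(e^{-\beta y} ; \beta\in B_n)$ and $\mathcal V=\mathcal V_0\oplus\mathbb C$. If $p\in P(1)$ and $z\in Z$, Theorem \ref{th:nr} shows that the coefficient of $Y_\ell$ in $p_1+z_1$ is $r^{-d/2}g(\log r)$ on $\{r>1\}$, with $g\in\mathcal V$. If $z=0$, then $g\in\mathcal V_0$.

\begin{proof}[Proof of Theorem \ref{th:w}]
By scaling, we may assume $\rho=1$.

\emph{Step 1: Choice of $p$.} If $E_K(u)=0$, we take $p=u$ and $z=0$. Otherwise, Theorem \ref{th:two} provides $p\in P(K)$ and $v\in\Hs^-\cap D(\Lambda)$ such that
\begin{equation}\label{eq:near}
\|u-p-v\|^2+\frac{\pi^2}2\|\Lambda v\|^2<3E_K(u).
\end{equation}
The space $C_c^\infty(\R^d\setminus\{0\})^2$ is dense in $\Hs$ and invariant under dilations, so it is a core for $\Lambda$. It is also preserved by the projection onto $\Hs^-$. We may therefore assume that the data of $v$ belong to it.

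\emph{Step 2: Choice of $z$.} For any pair $v=(v_0,v_1)$, let $\Theta_v(y):=e^{dy/2}(v_1,\nabla v_0)(e^y\,\cdot)$, with values in $L^2(\Sp)^{1+d}$. Then
\[
\|v\|_{w,1}^2=\int_\R w(y)\|\Theta_v(y)\|^2dy,\qquad\|\Lambda v\|^2=\int_\R\|\partial_y\Theta_v(y)\|^2dy .
\]
Write $v_0=r^{1-d/2}\phi(\log r,\omega)$. Let $c(y)$ be the mean of $\partial_y\phi(y,\cdot)$ over the sphere if $d=2$, and $c(y)=0$ otherwise. Put $g=\partial_y\phi-c$, and define
\[
z_0=r^{1-\frac d2}\phi(0,\omega)+c(0)\log r,\qquad z_1=r^{-\frac d2}v_1(\omega).
\]
Since $v\in\Hs^-$, we have $z\in Z$. The function $\Theta_z$ does not depend on $y$, and
\[
\Theta_v(0)-\Theta_z=\big(0,\ g(0,\omega)\,\omega\big).
\]
Since the first component of $\Lambda v$ is $r^{1-d/2}\partial_y\phi$,
\begin{align*}
\|\Lambda v\|^2&\ge\iint\Big(|\partial_y^2\phi|^2+\big(\tfrac d2-1\big)^2|\partial_y\phi|^2+|\nabla_\omega\partial_y\phi|^2\Big)dy\,d\omega\\
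&\ge\iint\big(|\partial_yg|^2+|g|^2\big)dy\,d\omega\ \ge\ 2\|g(0,\cdot)\|_{L^2(\Sp)}^2 .
\end{align*}
When $d=2$, the second inequality uses the Poincar\'e inequality on the circle. Thus $\|\Theta_v(0)-\Theta_z\|^2\le\frac12\|\Lambda v\|^2$.

\emph{Step 3: Proof of \eqref{eq:w}.} We recall the weighted Hardy inequality \cite[Theorem 1]{Mu}: for $w,F\ge0$,
\[
\int_0^\infty w(y)\Big(\int_0^yF\Big)^2dy\le4\Big(\sup_{L>0}L\int_L^\infty w\Big)\int_0^\infty F^2 .
\]
Write $A=A(w)$. Applying the inequality on both half-lines, we get
\[
\int_\R w(y)\|\Theta_v(y)-\Theta_v(0)\|^2dy\le4A\|\Lambda v\|^2 .
\]
Moreover $w\le1$ and $\int w\le2+A$. Together with Step 2, this gives
\[
\|u-p-z\|_{w,1}\le\|u-p-v\|+\Big(2\sqrt A+\sqrt{1+A/2}\Big)\|\Lambda v\| .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:near},
\[
\|u-p-z\|_{w,1}^2\le\Big(1+\frac2{\pi^2}(9A+2)\Big)\,3E_K(u)\le6(1+A)E_K(u).
\]

\emph{Step 4: The converse.} Here $P(K)\subset P(1)$. Apply \eqref{eq:wconv} to $u^f$ and keep only the coefficient of $Y_\ell$ in the second component. By \eqref{eq:test}, there is $C'>0$ such that
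\begin{equation}\label{eq:1dconv}
\inf_{g\in\mathcal V}\int_0^\infty w|f-g|^2dy\le C'\|f'\|_{L^2}^2 .
\end{equation}
Choose $L_0$ with $\int_0^{L_0}w>0$. The space $\mathcal V$ is finite dimensional and consists of analytic functions. So $(\int_0^{L_0}w|g|^2)^{1/2}$ is a norm on $\mathcal V$, and it is equivalent to $\sup_{y>0}|g(y)|$.

For $2L_0<L<L'$, let $f$ be equal to $1$ on $[L,L']$, to $0$ outside $[L/2,L'+L]$, and affine on the two remaining intervals. Then $\|f'\|_{L^2}^2=3/L$, so some $g\in\mathcal V$ satisfies $\int_0^\infty w|f-g|^2\le4C'/L$. As $f=0$ on $[0,L_0]$, we infer that $\sup_{y>0}|g|\le\frac12$ once $L$ is large, independently of $L'$. Hence $\int_L^{L'}w\le16C'/L$. Letting $L'\to\infty$ and recalling that $w\le1$, we obtain $A(w)<\infty$.

If $z=0$ is imposed, \eqref{eq:1dconv} holds with $\mathcal V_0$ in place of $\mathcal V$. Take $f=\chi(\cdot/L)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$, and let $L\to\infty$. We get $\inf_{g\in\mathcal V_0}\int_0^{L_0}w|1-g|^2=0$. This is impossible, because $1\notin\mathcal V_0$.
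\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cpt}]
By scaling, assume $R=1$, and put $L=\log R'$. By Lemma \ref{lem:supp}, $F=Uu$ vanishes for $y>L$, and $\|(1-\pi_1)u\|=\|F\|_{L^2(y>0)}$. Let $H=N_1F$. It also vanishes for $y>L$, and $H=C_1\Gd u$ by \eqref{eq:N}. The symbols of $C_1$ are causal and do not depend on $d$, so
\[
\|H\|_{L^2(y>0)}^2\le C\|\Gd u\|_{L^2(y>0)}^2=2CE_1(u).
\]
The relation $(1-\partial_y)H=-\partial_yF$ gives $F(y)=H(y)+\int_y^LH$. Hence
\[
\|F\|_{L^2(y>0)}\le(1+L)\|H\|_{L^2(y>0)},
\]
which proves the inequality.

For the optimality, take $u=u^f$ with $f=\chi(\cdot/L)$ and $0\ne\chi\in C_c^\infty((0,1))$. By \eqref{eq:test}, $E_1(u)\le C/L$. The quantity $\|(1-\pi_1)u\|$ is the distance from $f$ to $\mathcal V_0$ in $L^2(0,\infty)$. The integrals $\int_0^\infty fe^{-\beta y}dy$ are bounded independently of $L$, and so $\|(1-\pi_1)u\|^2\ge L\|\chi\|_{L^2}^2-C$.
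\end{proof}

\appendix

\section{Computation of a Mellin transform}\label{app}

We prove that $\tilde g_n=m_n\tilde f_n$ for $n>0$. The function $\gamma_n$ defined in \eqref{def:gamma} is bounded and square integrable. So $\tilde g_n$ is the limit in $L^2(i\R)$, as $\e\to0^+$, of $\int_0^\infty s^{\zeta-1/2}e^{-\e s}\gamma_n(s)ds$. For $\zeta\in i\R$ and $\nu>0$,
\[
\int_0^\infty s^{\zeta-\frac12}e^{-\e s\pm i\nu s}ds=\frac{\Gamma(\zeta+\frac12)}{(\e\mp i\nu)^{\zeta+\frac12}}
\ \underset{\e\to0}{\longrightarrow}\ \Gamma(\zeta+\tfrac12)\,\nu^{-\zeta-\frac12}e^{\pm\frac{i\pi}2(\zeta+\frac12)},
\]
and this expression is bounded by $C_\zeta\nu^{-1/2}$ uniformly in $\e$. By Fubini's theorem and dominated convergence,
\begin{align*}
\tilde g_n(\zeta)&=\sqrt{\frac2\pi}\,\Gamma(\zeta+\tfrac12)\cos\Big(\frac\pi2(\zeta+1-n)\Big)\int_0^\infty\nu^{n-\zeta-1}e^{-\nu^2/2}d\nu\\
&=\sqrt{\frac2\pi}\,\Gamma(\zeta+\tfrac12)\sin\Big(\pi\frac{n-\zeta}2\Big)\,2^{\frac{n-\zeta}2-1}\,\Gamma\Big(\frac{n-\zeta}2\Big)
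=\sqrt{2\pi}\,2^{\frac{n-\zeta}2-1}\frac{\Gamma(\zeta+\frac12)}{\Gamma(\frac{\zeta+2-n}2)} .
\end{align*}
The last equality is the reflection formula. We divide by $\tilde f_n(\zeta)=2^{\frac{n+\zeta}2-1}\Gamma(\frac{n+\zeta}2)$ and use the duplication formula
\[
\sqrt{2\pi}\,2^{-\zeta}\,\Gamma(\zeta+\tfrac12)=\Gamma\Big(\frac\zeta2+\frac14\Big)\Gamma\Big(\frac\zeta2+\frac34\Big).
\]
This gives \eqref{def:m}.

\end{document}
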